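\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,stmaryrd,enumitem}
\usepackage[hidelinks]{hyperref}
\setlist[enumerate]{label=\textup{(\arabic*)},leftmargin=2.5\parindent}

\newcommand{\N}{\mathbb{N}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\cl}{\mathfrak{c}}
\newcommand{\nn}{{\neg\neg}}
\newcommand{\tv}[1]{\llbracket #1\rrbracket}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title{A dual Kuratowski--Mr\'owka theorem without overtness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
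A locale is $\FF$-compact if every projection along it preserves fitted sublocales. Arrieta proved that an overt locale is $\FF$-compact exactly when it is geometrically semi-irreducible, and left open what happens without overtness.

We characterise constructively all $\FF$-compact locales and, more generally, all localic maps whose pullbacks preserve fitted sublocales. These are the geometrically semi-irreducible maps that are \emph{piecewise open}, a weakening of openness introduced here. An equivalent condition replaces infinite disjoint sequences by finite bounds on the members of a stable cover of the base.

As a consequence, geometric semi-irreducibility alone characterises $\FF$-compactness for all locales precisely in scattered toposes, and $\FF$-compactness implies overtness precisely in Boolean toposes.
\end{abstract}
\maketitle

\section{Introduction}

By the theorem of Kuratowski and Mr\'owka, compactness of a space can be recognised from the closedness of the projections along it. Pultr and Tozzi \cite{PT} proved the localic version, and Vermeulen \cite{V} obtained it constructively within a theory of maps: the proper maps of locales are those whose pullbacks are all closed. The same property of projections defines a notion of compactness for any closure operator \cite{CGT}.

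One such operator on locales is \emph{fitting} \cite{CPP}, which takes a sublocale $S$ to the intersection $S^\circ$ of its open neighbourhoods. Its separated objects were studied in \cite{APP}. Its compact objects, the \emph{$\FF$-compact} locales, were studied recently by Arrieta \cite{A}. He showed that an \emph{overt} locale $L$ is $\FF$-compact if and only if the locale $\Delta_L$ of pairwise disjoint sequences of positive opens of $L$ is trivial \cite[Corollary~6.5]{A}. This condition, \emph{geometric semi-irreducibility}, is a constructive form of the semi-irreducibility of Stone \cite{S} and Dube \cite{D}. At the start of \cite[Section~5]{A}, two questions are left open: whether the characterisation extends to arbitrary locales, and whether $\FF$-compactness forces overtness.

We remove the overtness hypothesis, and we do so for maps. Call $f\colon X\to Y$ \emph{stably fitted} if every pullback of $f$ preserves fitted sublocales under direct image. A sublocale $Z\subseteq Y$ is a \emph{stratum} of $f$ if, for each open $a$ of $X$, some open neighbourhood of $f[a]$ meets $Z$ exactly in $f[a\cap f^{-1}Z]$. The map is \emph{piecewise open} if its strata cover $Y$ in a pullback-stable way. Our main result, Theorem~\ref{main}, says that the following are equivalent for an arbitrary localic map $f$:
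\begin{enumerate}
\item $f$ is stably fitted;
\item $f$ is piecewise open and geometrically semi-irreducible;
\item the strata of finite width form a stable cover of $Y$.
\end{enumerate}
Finite width is a bound on the number of pairwise disjoint nonzero opens in the fibres (Definition~\ref{def.width}). The case $Y=1$ describes all $\FF$-compact locales. If in addition $X$ is overt, the equivalence of (1) and (2) is Arrieta's theorem, and (3) adds a criterion by finite bounds. For general $Y$, the theorem goes beyond \cite{A} even under classical logic, since $f$ need not be open.

Both questions of \cite{A} then have exact answers. That every $\FF$-compact locale is overt is equivalent to excluded middle. So is the extension of Arrieta's theorem with the presentation of $\Delta_L$ read literally (Proposition~\ref{lem}). If geometric semi-irreducibility is instead defined by base change, as it is below, then it characterises $\FF$-compactness for all locales if and only if the ambient topos is scattered in the sense of Esakia, Jibladze and Pataraia \cite{EJP} (Theorem~\ref{scattered}).

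Several tools come from \cite{A}: passing to Boolean covers, replacing dependent choice by a tower of surjections, and building test locales from Artin glueings and the Cantor locale. The additional ingredients are strata, width, and a glueing that detects piecewise openness. Our proofs do not use Arrieta's theorem.

Section~\ref{s.prelim} fixes notation. Section~\ref{s.strata} introduces strata and piecewise open maps, and Section~\ref{s.semi} relates semi-irreducibility to width. The two directions of the main theorem occupy Sections~\ref{s.suff} and~\ref{s.nec}. Section~\ref{s.overt} treats $\FF$-compact locales and answers the two questions. Section~\ref{s.class} gives a counterexample and a pointwise criterion over Noetherian bases.

Only Section~\ref{s.class} uses excluded middle or choice.

\section{Preliminaries}\label{s.prelim}

\subsection{General remarks}
We work in higher-order intuitionistic logic with natural numbers. The frame of truth values is $\Omega$. For a proposition $\varphi$, we write $\tv{\varphi}$ both for its truth value and for the element $\bigvee\{1\mid\varphi\}$ of any frame. If $t$ is a finite sequence, $ti$ is $t$ followed by $i$.

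\subsection{Locale theory}
Our references are \cite{El,M}. Unlike \cite{A}, we distinguish a locale $X$ from its frame $\OO X$ and write $\times$ for products of locales. A map $f\colon X\to Y$ has a frame homomorphism $f^*$ with right adjoint $f_*$. We identify opens with open sublocales. The pseudocomplement of an open $u$ is $\neg u$ and its closed complement is $\cl(u)$. A locale is \emph{trivial} if $0=1$ in its frame. Any locale that maps to a trivial one is trivial.

\subsubsection*{Images and pullbacks}
Direct images $f[-]$ preserve joins of sublocales. Preimages $f^{-1}$ preserve intersections and finite joins. Intersection with a sublocale distributes over joins of opens, and
\begin{equation}\label{frob}
f[S\cap f^*u]=f[S]\cap u\qquad(S\subseteq X,\ u\in\OO Y).
\end{equation}
Given $b\colon B\to Y$, we write $f_B\colon X_B\to B$ for the pullback of $f$, and $S_B\subseteq X_B$ for the preimage of $S\subseteq X$. Every open of $X_B$ is a join of \emph{rectangles} $a\times\beta=a_B\wedge f_B^*\beta$, with $a\in\OO X$ and $\beta\in\OO B$. By \eqref{frob}, images commute with restriction to an open of the base.

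\subsubsection*{Open maps}
A map $f$ is \emph{open} if $f[a]$ is open for every open $a$, and then we also write $f_!(a)$ for $f[a]$. Every pullback of an open map is open, and the Beck--Chevalley formula holds \cite[Proposition~C3.1.11]{El}:
\begin{equation}\label{bc}
(f_B)_!(a\times\beta)=b^*f_!(a)\wedge\beta .
\end{equation}
An open of a locale $L$ is \emph{positive} if each of its covers is inhabited, and $L^+$ is the set of positive opens. The locale is \emph{overt} if $L\to1$ is open. In that case the image of $a$ in $1$ is $\tv{a\in L^+}$, and $a=\bigvee\{a\mid a\in L^+\}$.

\subsubsection*{Boolean locales}
The \emph{Booleanization} $X_\nn$ is the least dense sublocale of $X$, and it is the intersection of the dense opens. It is Boolean, and it is trivial only if $X$ is. All sublocales of a Boolean locale are open, so all maps into a Boolean locale are open. Every locale is the image of a Boolean one, for instance of the coproduct of the Booleanizations of its closed sublocales. A \emph{Boolean point} of $Y$ is a map $b\colon B\to Y$ with $B$ Boolean, possibly trivial.

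\subsubsection*{Towers}
Given a sequence $A_0\to A_1\to\cdots$ of injective frame homomorphisms, the homomorphisms from the $A_n$ to the colimit are injective \cite[Corollary~C1.1.12]{El}.

\subsection{Fitting}
A sublocale is \emph{fitted} if it is an intersection of opens. Preimages of fitted sublocales are fitted. A map is \emph{fitted} if it takes fitted sublocales to fitted sublocales, and \emph{stably fitted} if all its pullbacks are fitted. Thus $L$ is $\FF$-compact in the sense of \cite{A} exactly when $L\to1$ is stably fitted.

\section{Strata and piecewise open maps}\label{s.strata}

Fix a localic map $f\colon X\to Y$.

\begin{definition}
A map $b\colon B\to Y$ is \emph{adapted} to $f$ if for every $a\in\OO X$ there is a $w\in\OO Y$ with
\[a\le f^*w\qquad\text{and}\qquad b^*w\subseteq f_B[a_B].\]
We call $w$ a \emph{witness} for $a$. A \emph{stratum} of $f$ is a sublocale of $Y$ whose inclusion is adapted to $f$.
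\end{definition}

A witness satisfies $f_B[a_B]=b^*w$. By \eqref{frob}, $f_B[a\times\beta]=b^*w\wedge\beta$, so $f_B$ is open whenever $b$ is adapted.

\begin{definition}\label{def.width}
An open map $g\colon T\to Z$ has \emph{width at most $n$} if
\begin{equation}\label{width}
\bigwedge_{i=0}^n g_!(a_i)\le\bigvee_{i<j}g_!(a_i\wedge a_j)\qquad\text{for all }a_0,\dots,a_n\in\OO T.
\end{equation}
A map $b\colon B\to Y$ adapted to $f$, and in particular a stratum, has \emph{width at most $n$} if $f_B$ does. It has \emph{finite width} if this holds for some $n\in\N$.
\end{definition}

\begin{lemma}\label{adapted}
Let $b\colon B\to Y$ and $h\colon B'\to B$ be maps.
\begin{enumerate}
\item If $b$ is adapted to $f$, so is $bh$.
\item If $bh$ is adapted to $f$ and $h$ is surjective, then $b$ is adapted to $f$.
\item If $bh$ is adapted to $f$, then $h$ is adapted to $f_B$.
\end{enumerate}
Each of these implications preserves the property of having width at most $n$.
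\end{lemma}

\begin{proof}
(1) The map $f_B$ is open, so by \eqref{bc} a witness for $b$ is a witness for $bh$. By distributivity, it suffices to check \eqref{width} for $f_{B'}$ on rectangles $a_i\times\beta_i$ with $a_i\in\OO X_B$ and $\beta_i\in\OO B'$. For these, apply $h^*$ to the inequality for the $a_i$, meet both sides with $\bigwedge_i\beta_i$, and use \eqref{bc}.

(2) If $w$ is a witness for $a$ with respect to $bh$, then
\[b^*w=h[h^*b^*w]\subseteq h\bigl[f_{B'}[a_{B'}]\bigr]\subseteq f_B[a_B].\]
Hence $b$ is adapted and $f_B$ is open. The inequality \eqref{width} descends by \eqref{bc}, since $h^*$ reflects the order.

(3) For $U\in\OO X_B$, let $w_U$ be the join of all $\beta\in\OO B$ with $h^*\beta\subseteq f_{B'}[U_{B'}]$. Then $h^*w_U\subseteq f_{B'}[U_{B'}]$. Let $a\times\beta\le U$, and let $w$ be a witness for $a$ with respect to $bh$. We have
\[h^*(b^*w\wedge\beta)=f_{B'}[a\times h^*\beta]\subseteq f_{B'}[U_{B'}],\]
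so $a\times\beta\le f_B^*(b^*w\wedge\beta)\le f_B^*w_U$. Thus $w_U$ is a witness for $U$. The width is that of $f_{B'}$ in both cases.
\end{proof}

\begin{definition}
A family $(Z_k)$ of sublocales of $Y$ is a \emph{stable cover} if $\bigvee_k g^{-1}Z_k=M$ for every map $g\colon M\to Y$. The map $f$ is \emph{piecewise open} if its strata form a stable cover of $Y$. A locale $L$ is \emph{piecewise overt} if $L\to1$ is piecewise open.
\end{definition}

An open map is piecewise open, because $Y$ itself is a stratum. In the definition of a stable cover it suffices to consider Boolean $M$, as every locale is the image of a Boolean one.

\begin{remark}\label{small}
Being a stable cover amounts to the triviality of a single locale. Let $j_k$ be the nucleus of $Z_k$. Form $\Gamma\to Y$ by freely adjoining a complement $\bar v$ to each $v\in\OO Y$ and imposing $\bigvee_v j_k(v)\wedge\bar v=1$ for each $k$. For a Boolean point $b$, the complement of $b^{-1}Z_k$ is $\bigvee_v b^*j_k(v)\wedge\neg b^*v$. So $b$ factors through $\Gamma$ if and only if it misses every $Z_k$.

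If $\Gamma$ is trivial, the complement of $\bigvee_k b^{-1}Z_k$ is therefore $0$ for every Boolean point $b$. Conversely, if $(Z_k)$ is a stable cover, then $\Gamma_\nn$ is trivial, and hence so is $\Gamma$.
\end{remark}

\begin{lemma}\label{boolean}
The map $f$ is piecewise open if and only if, for every Boolean point $b\colon B\to Y$, the opens $\beta$ for which $b|_\beta$ is adapted cover $B$. Likewise, the strata of finite width form a stable cover if and only if each such $B$ is covered by the opens $\beta$ for which $b|_\beta$ is adapted of finite width. Both properties pass to pullbacks of $f$.
\end{lemma}

\begin{proof}
If $Z$ is a stratum, then $b^{-1}Z$ is open in $B$, and the restriction of $b$ to it is adapted by Lemma~\ref{adapted}(1). If $b|_\beta$ is adapted, then $Z=b[\beta]$ is a stratum by Lemma~\ref{adapted}(2), and $\beta\subseteq b^{-1}Z$. Both constructions preserve bounds on the width. The last assertion now follows from Lemma~\ref{adapted}(3).
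\end{proof}

\section{Semi-irreducibility and finite width}\label{s.semi}

Positive opens carry too little information in a locale that is not overt. We therefore define semi-irreducibility by base change.

\begin{definition}\label{def.gsi}
A map $f\colon X\to Y$ is \emph{geometrically semi-irreducible} if the following holds for every Boolean point $B\to Y$: if there are pairwise disjoint opens $V_n$ $(n\in\N)$ of $X_B$ with $f_B[V_n]=B$ for all $n$, then $B$ is trivial. A locale $L$ is \emph{geometrically semi-irreducible} if $L\to1$ is.
\end{definition}

The condition then holds for every map $E\to Y$ with $f_E$ open, as one sees by pulling back to $E_\nn$ and using \eqref{bc}.

The next lemma isolates the tower construction used in the proof of \cite[Lemma~5.2]{A}.

\begin{lemma}\label{tree}
Let $B$ be a locale and $I$ a set. Let $d_t\in\OO B$ be given for each finite sequence $t$ in $I$, with $d_\varnothing=1$ and $d_t=\bigvee_{i\in I}d_{ti}$. Then there are a surjection $e\colon E\to B$ and opens $u_t$ of $E$ such that
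\[u_\varnothing=1,\qquad u_t=\bigvee_{i\in I}u_{ti},\qquad u_t\le e^*d_t,\]
and $u_t\wedge u_{t'}\le\tv{t=t'}$ whenever $t$ and $t'$ have the same length.
\end{lemma}

\begin{proof}
Put $A_n=\prod_{t\in I^n}{\downarrow}d_t$, so that $A_0=\OO B$. Define frame homomorphisms $h_n\colon A_n\to A_{n+1}$ by $h_n(x)_{ti}=x_t\wedge d_{ti}$. They are injective, since $x_t=\bigvee_i h_n(x)_{ti}$. Let $\OO E$ be the colimit, and let $e^*\colon A_0\to\OO E$ be the canonical homomorphism, which is injective.

For $t\in I^n$, let $u_t$ be the image of $(d_r\wedge\tv{r=t})_{r\in I^n}\in A_n$. The required relations hold componentwise in $A_n$ or $A_{n+1}$.
\end{proof}

Recall from \cite[Definition~4.1]{A} that $\Delta_L$ has generators $s_{n,a}$, for $n\in\N$ and $a\in L^+$, and relations
\[\bigvee_a s_{n,a}=1,\qquad s_{n,a}\wedge s_{n,a'}\le\tv{a=a'},\qquad s_{n,a}\wedge s_{m,a'}=0,\]
the last one for $n\ne m$ and $a\wedge a'\in L^+$. Definition~\ref{def.gsi} extends Arrieta's notion:

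\begin{proposition}\label{delta}
An overt locale $L$ is geometrically semi-irreducible if and only if $\Delta_L$ is trivial.
\end{proposition}

\begin{proof}
The opens $V_n=\bigvee_{a\in L^+}a\times s_{n,a}$ of $L\times\Delta_L$ have image $\bigvee_a s_{n,a}=1$. They are pairwise disjoint by the third relation, because $a\wedge a'=\bigvee\{a\wedge a'\mid a\wedge a'\in L^+\}$. This proves the `only if' part.

Suppose that $\Delta_L$ is trivial, and let $B$ and $V_n$ be as in Definition~\ref{def.gsi}. For $a\in L^+$, put $r_n(a)=\bigvee\{\beta\mid a\times\beta\le V_n\}$. Then $V_n=\bigvee_{a\in L^+}a\times r_n(a)$, and taking images gives $\bigvee_a r_n(a)=1$. In the same way, $r_n(a)\wedge r_m(a')=0$ if $n\ne m$ and $a\wedge a'\in L^+$.

Apply Lemma~\ref{tree} with $I=L^+$ and $d_t=\bigwedge_k r_k(t_k)$. The opens $\bigvee_{t\in I^n}u_{ta}$ lie below $e^*r_n(a)$, and they satisfy the relations imposed on the $s_{n,a}$. Hence $E$ maps to $\Delta_L$. So $E$ is trivial, and so is its image $B$.
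\end{proof}

\begin{proposition}\label{finite}
Let $f\colon X\to Y$ be geometrically semi-irreducible and let $B\to Y$ be a Boolean point. Then $B$ is covered by opens over which $f_B$ has finite width.
\end{proposition}

\begin{proof}
Write $T=X_B$, $g=f_B$ and $|a|=g_!(a)$. For $a\in\OO T$, set
\[\omega_n(a)=\bigvee\bigl\{|a_1|\wedge\dots\wedge|a_n|\ \big|\ a_1,\dots,a_n\le a\text{ pairwise disjoint}\bigr\}\]
and $\omega(a)=\bigwedge_n\omega_n(a)$. We shall show that $\omega(T)=0$.

First, for any opens $x$ and $c$ of $T$, we have $|x|=|x\wedge c|\vee|x\wedge\neg c|$. Indeed, if $\gamma=\neg|x\wedge c|$, then $x\wedge g^*\gamma\le\neg c$, whence $|x|\wedge\gamma\le|x\wedge\neg c|$. Let $c\le a$. Apply this identity to $n+m$ pairwise disjoint opens below $a$, and distribute. The pigeonhole principle gives $\omega_{n+m}(a)\le\omega_n(c)\vee\omega_m(a\wedge\neg c)$. Binary joins distribute over arbitrary meets in the Boolean frame $\OO B$, so
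\[\omega(a)\le\omega(c)\vee\omega(a\wedge\neg c).\]
For disjoint $c,c'\le a$, it follows that
\[\omega(a)\wedge|c|\wedge|c'|\le\bigl(|c'|\wedge\omega(c)\bigr)\vee\bigl(|c|\wedge\omega(a\wedge\neg c)\bigr).\]
Since $\omega(a)\le\omega_2(a)$, we obtain
\begin{equation}\label{step}
\omega(a)\le\bigvee\bigl\{|p|\wedge\omega(q)\ \big|\ p,q\le a,\ p\wedge q=0\bigr\}.
\end{equation}

Let $I=\OO T\times\OO T$. Call $t=((p_0,q_0),\dots,(p_{n-1},q_{n-1}))$ \emph{admissible} if $p_k$ and $q_k$ are disjoint and below $q_{k-1}$ for each $k$, where $q_{-1}=T$. Put
\[d_t=\omega(T)\wedge\tv{t\text{ is admissible}}\wedge\bigwedge_{k<n}\bigl(|p_k|\wedge\omega(q_k)\bigr).\]
By \eqref{step}, Lemma~\ref{tree} applies to the locale $\omega(T)$. It gives a surjection $e\colon E\to\omega(T)$ and opens $u_t$. Define
\[V_n=\bigvee_{t\in I^{n+1}}p_n(t)\times u_t\ \in\ \OO X_E.\]
The map $f_E$ is a pullback of $g$, so it is open. Since $u_t\le e^*|p_n(t)|$, the image of $V_n$ is $\bigvee_t u_t=1$.

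Let $n<m$, $t\in I^{n+1}$ and $t'\in I^{m+1}$. Then $u_t\wedge u_{t'}$ lies below the truth value of `$t'$ is admissible and extends $t$'. That proposition implies $p_n(t)\wedge p_m(t')=0$. Hence $V_n\wedge V_m=0$. By hypothesis $E$ is trivial, and therefore $\omega(T)=0$.

Thus the opens $\beta_n=\neg\omega_{n+1}(T)$ cover $B$. Given $a_0,\dots,a_n\in\OO T$, put
\[\gamma=\beta_n\wedge\bigwedge_i|a_i|\wedge\neg\bigvee_{i<j}|a_i\wedge a_j|.\]
The opens $a_i\wedge g^*\gamma$ are pairwise disjoint and have image $\gamma$. So $\gamma\le\omega_{n+1}(T)$, which forces $\gamma=0$. Hence $g$ has width at most $n$ over $\beta_n$.
\end{proof}

\section{Strata of finite width give stable fittedness}\label{s.suff}

We first deal with images of open sublocales.

\begin{proposition}\label{opens.suff}
If $f\colon X\to Y$ is piecewise open, then every pullback of $f$ takes open sublocales to fitted sublocales.
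\end{proposition}

\begin{proof}
By Lemma~\ref{boolean}, it suffices to consider $f$ itself. Let $a\in\OO X$, and let $b\colon B\to Y$ be a Boolean point with image $f[a]^\circ$. Suppose that $b|_\beta$ is adapted, with witness $w$ for $a$. Then $f[a]^\circ\subseteq w$, so $b^*w=1$ and $\beta\subseteq f_B[a_B]$. Such opens $\beta$ cover $B$. Hence $f_B[a_B]=B$, and $f[a]^\circ=b[B]\subseteq f[a]$.
\end{proof}

\begin{lemma}\label{lifting}
Suppose that the strata of $f\colon X\to Y$ of finite width form a stable cover. Let $S\subseteq X$ be fitted, and let $b\colon B\to Y$ be a Boolean point that factors through $f[S]^\circ$. Then $f_B[S_B]=B$.
\end{lemma}

\begin{proof}
By Lemma~\ref{boolean}, we may assume that $b$ is adapted of width at most $n$. After restricting to the complement of $f_B[S_B]$, we may also assume that $S_B$ is trivial. We must prove that $B$ is trivial.

Write $|x|=(f_B)_!(x)$, and let $\UU$ be the filter of opens of $X$ that contain $S$. Then $S_B=\bigcap_{a\in\UU}a_B$. A witness for $a\in\UU$ contains $f[S]^\circ$, so $|a_B|=1$. We claim that
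\begin{equation}\label{shrink}
\bigvee_{a'\in\UU}|a_B\wedge\neg a'_B|=1\qquad\text{for each }a\in\UU.
\end{equation}
Let $\delta$ be the complement of this join, and put $A=a_B\wedge f_B^*\delta$. For each $a'\in\UU$, we have $A\wedge\neg a'_B=0$, so $A\wedge a'_B$ is dense in $A$. Hence $A_\nn\subseteq S_B$, and so $A=0$. Thus $\delta=\delta\wedge|a_B|=|A|=0$, as claimed.

For $(a_0,\dots,a_n)\in\UU^{n+1}$, consider the opens
\[p_k=(a_0\wedge\dots\wedge a_{k-1})_B\wedge\neg(a_k)_B\qquad(0\le k\le n).\]
Applying \eqref{shrink} $n+1$ times shows that the elements $|p_0|\wedge\dots\wedge|p_n|$ cover $B$. But the $p_k$ are pairwise disjoint, so each of these elements is $0$ by \eqref{width}.
\end{proof}

\begin{theorem}\label{suff}
If the strata of $f$ of finite width form a stable cover, then $f$ is stably fitted.
\end{theorem}

\begin{proof}
The hypothesis passes to pullbacks by Lemma~\ref{boolean}, so it suffices to show that $f$ is fitted. Let $S\subseteq X$ be fitted, and let $b\colon B\to Y$ be a Boolean point with image $f[S]^\circ$. By Lemma~\ref{lifting}, $f[S]^\circ=b\bigl[f_B[S_B]\bigr]\subseteq f[S]$.
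\end{proof}

\section{The converse}\label{s.nec}

Our test locales are Artin glueings \cite{W}. Let $c\colon C\to Y$ and $b\colon B\to Y$ be maps. Let $\lambda\colon\OO B\to\OO C$ preserve finite meets and satisfy $c^*\le\lambda b^*$. The glueing $G$ has the frame
\[\OO G=\{(x,\beta)\in\OO C\times\OO B\mid x\le\lambda(\beta)\},\]
with componentwise joins and finite meets. The two projections identify $B$ with the open $(0,1)$ and $C$ with its closed complement. The homomorphism $w\mapsto(c^*w,b^*w)$ defines a map $G\to Y$ that extends both $c$ and $b$.

\begin{lemma}\label{glue}
Let $f\colon X\to Y$ be a map. Let $R\subseteq X_G$ be a sublocale that misses $f_G^{-1}B$ and through which the inclusion $C\to G$ lifts. If $f_G[R]$ is fitted, then the opens $\beta$ of $B$ with $\lambda(\beta)=1$ have trivial intersection.
\end{lemma}

\begin{proof}
The image $f_G[R]$ contains $C$ and misses $B$, so it equals $C$. The opens containing $C$ are the pairs $(1,\beta)$ with $\lambda(\beta)=1$. By hypothesis their intersection is $C$. Intersecting with $B$ gives the result.
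\end{proof}

\begin{proposition}\label{opens.nec}
If every pullback of $f\colon X\to Y$ takes open sublocales to fitted sublocales, then $f$ is piecewise open.
\end{proposition}

\begin{proof}
Let $b\colon B\to Y$ be a Boolean point. For $a\in\OO X$, put $\rho_a=f_B[a_B]\in\OO B$. Let $C$ be the coproduct of all the opens of $X$, so that $\OO C=\prod_{a\in\OO X}{\downarrow}a$. Let $\iota\colon C\to X$ be the canonical map, and put $c=f\iota$. Define
\[\lambda(\beta)=\bigl(a\wedge f^*b_*(\beta\vee\rho_a)\bigr)_{a\in\OO X}.\]
This map preserves finite meets, and $c^*\le\lambda b^*$ because $w\le b_*b^*w$.

The largest $w\in\OO Y$ with $b^*w\wedge\neg\beta\le\rho_a$ is $b_*(\beta\vee\rho_a)$. Therefore
\begin{equation}\label{detect}
\lambda(\beta)=1\quad\Longleftrightarrow\quad b|_{\neg\beta}\text{ is adapted to }f.
\end{equation}

Form the glueing $G$, and consider the opens
\[m_a=\bigl(\lambda(\neg\rho_a),\neg\rho_a\bigr)\in\OO G,\qquad R=\bigvee_{a\in\OO X}a\times m_a\in\OO X_G.\]
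Over $B$, the open $R$ becomes $\bigvee_a a\times\neg\rho_a$. This is $0$, since each term has image $\rho_a\wedge\neg\rho_a$.

The map $\iota$ and the inclusion $C\to G$ induce a map $C\to X_G$. The preimage of $a\times m_a$ under this map has $a$-th component $a\wedge f^*b_*(\neg\rho_a\vee\rho_a)=a$. So the preimage of $R$ is all of $C$, and $C\to G$ lifts through $R$.

By hypothesis, $f_G[R]$ is fitted. Lemma~\ref{glue} shows that the opens $\beta$ with $\lambda(\beta)=1$ have meet $0$, so their complements cover $B$. The result follows from \eqref{detect} and Lemma~\ref{boolean}.
\end{proof}

\begin{lemma}\label{empty}
Let $f\colon X\to Y$ be stably fitted and let $S\subseteq X$ be fitted. If $b\colon B\to Y$ factors through $f[S]^\circ$ and $S_B$ is trivial, then $B$ is trivial.
\end{lemma}

\begin{proof}
Form the glueing with $C=S$, $c=f|_S$ and $\lambda=c^*b_*$. The sublocale $R=S_G$ is fitted and misses $f_G^{-1}B$. The inclusions of $S$ into $X$ and into $G$ give a lift of $C\to G$ through $R$. So Lemma~\ref{glue} applies.

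If $\lambda(\beta)=1$, then $f[S]\subseteq b_*\beta$. Hence $b$ factors through $b_*\beta$, and $1=b^*b_*\beta\le\beta$. The trivial intersection in Lemma~\ref{glue} is therefore $B$ itself.
\end{proof}

\begin{proposition}\label{gsi.nec}
Every stably fitted map is geometrically semi-irreducible.
\end{proposition}

\begin{proof}
After a base change, we are given a stably fitted map $f\colon X\to B$ with $B$ Boolean, and pairwise disjoint opens $V_n$ of $X$ with $f[V_n]=B$. We must show that $B$ is trivial.

Let $K=2^\N$ be the Cantor locale. Let $z_k$ be the complemented open `the $k$-th digit is $0$', and let $[\sigma]$ be the cylinder of a finite word $\sigma$. Put $M=B\times K$; the rectangles $\beta\times[\sigma]$ form a basis of $M$. The map $f_M\colon X\times K\to M$ is stably fitted, and the sublocale
\[S=\bigcap_{k\in\N}\ \bigvee_{n\in\N}V_n\times(z_n\wedge\dots\wedge z_{n+k})\]
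of $X\times K$ is fitted.

If $\sigma$ has length $n$, then $S$ contains $V_n\times\{\sigma000\cdots\}$, so $f_M[S]$ contains $B\times\{\sigma000\cdots\}$. A rectangle $\beta\times[\sigma]$ that misses $f_M[S]$ must therefore have $\beta=0$. Thus $f_M[S]$ is dense, and it contains $M_\nn$.

The open $D_n=B\times\bigvee_k\neg z_{n+k}$ contains $B\times\{\sigma111\cdots\}$ for every $\sigma$. So it too is dense and contains $M_\nn$. Since the $V_n$ are pairwise disjoint, $S\cap(V_n\times K)\subseteq V_n\times z_{n+k}$ for all $k$. Hence $S\cap(V_n\times K)$ misses $f_M^{-1}D_n$. As the opens $V_n\times K$ cover $S$, the part of $S$ over $M_\nn$ is trivial.

By Lemma~\ref{empty}, $M_\nn$ is trivial, and so is $M$. Since $K$ has a point, $B$ is trivial.
\end{proof}

We can now assemble the main result.

\begin{theorem}\label{main}
For a localic map $f\colon X\to Y$, the following are equivalent:
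\begin{enumerate}
\item $f$ is stably fitted;
\item $f$ is piecewise open and geometrically semi-irreducible;
\item the strata of $f$ of finite width form a stable cover of $Y$.
\end{enumerate}
Moreover, $f$ is piecewise open if and only if all its pullbacks take open sublocales to fitted sublocales.
\end{theorem}

\begin{proof}
Propositions~\ref{opens.nec} and~\ref{gsi.nec} give (1)$\Rightarrow$(2). Assume (2), and let $b\colon B\to Y$ be a Boolean point. By Lemma~\ref{boolean}, Proposition~\ref{finite} and Lemma~\ref{adapted}(1), $B$ is covered by opens on which $b$ is adapted of finite width. So (3) holds by Lemma~\ref{boolean}. The implication (3)$\Rightarrow$(1) is Theorem~\ref{suff}. The last assertion combines Propositions~\ref{opens.suff} and~\ref{opens.nec}.
\end{proof}

Stably fitted maps also satisfy the analogue of the Beck--Chevalley property of proper maps.

\begin{corollary}
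If $f\colon X\to Y$ is stably fitted, $S\subseteq X$ is fitted and $g\colon M\to Y$ is any map, then $g^{-1}f[S]=f_M[S_M]$.
\end{corollary}

\begin{proof}
The inclusion $\supseteq$ always holds. Take a Boolean point $h\colon B\to M$ with image $g^{-1}f[S]$. Lemma~\ref{lifting}, applied to $gh$, gives $h[B]=h\bigl[f_B[S_B]\bigr]\subseteq f_M[S_M]$.
\end{proof}

\section{$\FF$-compactness and overtness}\label{s.overt}

Let $L$ be a locale and $Z$ a sublocale of $1$. Call $a\in\OO L$ \emph{$Z$-positive} if $a\times Z\to Z$ is surjective.

\begin{corollary}\label{absolute}
For any locale $L$, the following are equivalent:
\begin{enumerate}
\item $L$ is $\FF$-compact;
\item $L$ is piecewise overt and geometrically semi-irreducible;
\item $1$ is stably covered by the sublocales $Z$ with the following two properties:
\begin{enumerate}[label=\textup{(\alph*)}]
\item every open of $L$ is a join of $Z$-positive opens;
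\item there is an $n$ such that, for all $Z$-positive $a_0,\dots,a_n$,
\[Z\subseteq\tv{a_i\wedge a_j\text{ is $Z$-positive for some }i<j}.\]
\end{enumerate}
\end{enumerate}
\end{corollary}

\begin{proof}
The truth value $w_a=\tv{a\text{ is $Z$-positive}}$ is the largest $w$ for which $w\cap Z$ lies in the image of $a\times Z$. So $Z$ is a stratum if and only if $a\le w_a$ in $\OO L$ for all $a$. Since $Z$-positivity is upward closed, this is (a). For a stratum, the image of $a\times Z$ is $w_a\cap Z$. Every open of $L\times Z$ has the form $a\times Z$, so \eqref{width} becomes (b). Now apply Theorem~\ref{main}.
\end{proof}

For overt locales we recover Arrieta's theorem, with one more equivalent condition.

\begin{corollary}\label{overt}
Let $L$ be overt, and put
\[Z_n=\bigcap_{a_0,\dots,a_n\in L^+}\tv{a_i\wedge a_j\in L^+\text{ for some }i<j}\ \subseteq\ 1,\]
an intersection of sublocales. Then $L$ is $\FF$-compact if and only if $\Delta_L$ is trivial, if and only if $(Z_n)_{n\in\N}$ is a stable cover of $1$.
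\end{corollary}

\begin{proof}
Every $Z\subseteq1$ is a stratum, and the image of $a\times Z$ is $\tv{a\in L^+}\cap Z$. So $Z$ has width at most $n$ exactly when $Z\subseteq Z_n$. Apply Theorem~\ref{main} and Proposition~\ref{delta}.
\end{proof}

We turn to the questions of \cite{A}. The presentation of $\Delta_L$ makes sense for every locale, but it does not give the right condition in general.

\begin{proposition}\label{lem}
The following are equivalent:
\begin{enumerate}
\item the law of excluded middle;
\item every $\FF$-compact locale is overt;
\item every locale $L$ with $\Delta_L$ trivial is $\FF$-compact.
\end{enumerate}
\end{proposition}

\begin{proof}
Under (1) all locales are overt, so (2) holds, and (3) follows from Corollary~\ref{overt}.

Assume (2), and let $p\in\Omega$. The sublocale $\cl(p)$ of $1$ is the intersection of the family of opens $\{0\mid p\}$, so it is fitted. The inclusion of a fitted sublocale is stably fitted. Hence $\cl(p)$ is $\FF$-compact, and so it is overt. It is then open in $1$, which makes $p$ complemented.

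Assume (3), suppose that $\neg\neg p$ holds, and let $L=\N\times\cl(p)$. If $p$ holds, then $L$ is trivial, so the existence of a positive open implies $\neg p$. Hence $L^+$ is empty and $\Delta_L$ is trivial. By (3) and Corollary~\ref{absolute}, $L$ is geometrically semi-irreducible. For $B=\cl(p)_\nn$, the opens $\{n\}\times B$ of $L\times B\cong\N\times B$ show that $B$ is trivial. Therefore $p$ holds.
\end{proof}

With Definition~\ref{def.gsi} the answer is different. For $z\in\Omega$, put
\[\tau(z)=\tv{\forall p\in\Omega.\ p\vee(p\to z)}.\]
The map $\tau$ is monotone, and $\tau(z)$ holds exactly when $\cl(z)$ is Boolean. Consider the axiom
\begin{equation}\tag{Sc}\label{Sc}
\forall y\in\Omega.\quad(\tau(y)\to y)\to y.
\end{equation}
The element $\tau(y)$ is the meet of the dense opens of $\cl(y)$, and \eqref{Sc} says that this meet is dense. In other words, the Booleanization of each closed sublocale of $1$ is open in it. This is the internal form of \emph{scatteredness} of a topos \cite{EJP}.

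\begin{lemma}\label{sc}
The axiom \eqref{Sc} holds if and only if the closed Boolean sublocales form a stable cover of $1$.
\end{lemma}

\begin{proof}
Assume \eqref{Sc}, and let $B$ be Boolean. Let $\beta\in\OO B$ be the complement of the join of the preimages of the closed Boolean sublocales of $1$. Put $y=\tv{\beta=0}$. Then $\beta\wedge y=0$ in $\OO B$, so $\beta$ lies over $\cl(y)$. If $\tau(y)$ holds, then $\beta$ also misses the preimage of $\cl(y)$, and so $\beta=0$. Thus $\tau(y)\to y$, and \eqref{Sc} gives $\beta=0$.

Conversely, suppose that $\tau(y)\to y$, and let $\cl(z)$ be Boolean. If $z\to y$, then $\tau(y)$ holds by monotonicity, and hence $y$ holds. This says that $z\cap\cl(y)$ is dense in $\cl(y)$. So $\cl(y)_\nn$ misses $\cl(z)$. If these $\cl(z)$ form a stable cover, then $\cl(y)_\nn$ is trivial, and $y$ holds.
\end{proof}

Let $D$ be the \emph{dissolution} of $1$, whose frame is obtained from $\Omega$ by freely adjoining a complement to each element.

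\begin{theorem}\label{scattered}
The following are equivalent:
\begin{enumerate}
\item every geometrically semi-irreducible locale is $\FF$-compact;
\item $D$ is $\FF$-compact;
\item the axiom \eqref{Sc} holds;
\item every locale is piecewise overt.
\end{enumerate}
\end{theorem}

\begin{proof}
(1)$\Rightarrow$(2). If $B$ is Boolean, the universal property of $D$ makes $D\times B\to B$ an isomorphism. Hence $D$ is geometrically semi-irreducible.

(2)$\Rightarrow$(3). The map $d\colon D\to1$ is surjective, because any Boolean cover of $1$ factors through it. By Theorem~\ref{main}, its strata form a stable cover. Let $Z$ be a stratum and put $z=\tv{Z\text{ is trivial}}$, so that $Z\subseteq\cl(z)$. By Lemma~\ref{sc}, it suffices to prove $\tau(z)$.

Given $p\in\Omega$, let $a$ be the complement of $d^*p$, and let $w$ be a witness for $a$. Then $d^*(p\vee w)=1$, so $p\vee w$ holds. Moreover, $w\cap Z\subseteq d[a]\subseteq\cl(p)$, so $w$ and $p$ together imply $z$. Hence $p\vee(p\to z)$ holds.

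(3)$\Rightarrow$(4). Let $L$ be a locale, $a\in\OO L$, and $\cl(z)$ Boolean. The image of $a\times\cl(z)$ in $\cl(z)$ is open, so it equals $w\cap\cl(z)$ for some $w\ge z$. Then $a\le w\vee z=w$ in $\OO L$, so $w$ is a witness for $a$. Thus every closed Boolean sublocale is a stratum, and Lemma~\ref{sc} applies.

(4)$\Rightarrow$(1). This follows from Corollary~\ref{absolute}.
\end{proof}

\begin{remark}
In sheaves on $\mathbb R$, the truth value $\tau(\bot)$ is $\bot$, since no inhabited open set has a Boolean topology. So \eqref{Sc} fails there, and $D$ is geometrically semi-irreducible but not $\FF$-compact. The Sierpi\'nski topos is scattered but not Boolean. There, $\FF$-compactness and geometric semi-irreducibility agree for all locales, although they do not imply overtness.
\end{remark}

\section{Consequences under classical logic}\label{s.class}

We now assume excluded middle and choice. All locales are then overt, but both conditions in Theorem~\ref{main}(2) remain restrictive for maps. The map $\N\to1$ is open but not geometrically semi-irreducible. The next example fails the other condition. It also shows that `stable cover' cannot be weakened to `cover' in Theorem~\ref{main}(3).

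\begin{example}
Let $f\colon 2^\N\to[0,1]$ evaluate binary expansions, and let $J_\sigma$ be the closed dyadic interval that is the image of $[\sigma]$. The map is proper. It is also fitted, since all sublocales of a regular locale are fitted. Each point $y$ is a stratum of width at most $2$: as a witness for $a$, take $[0,1]$ if $a$ meets the fibre over $y$, and $[0,1]\setminus\{y\}$ otherwise. These strata have join $[0,1]$.

The map is geometrically semi-irreducible. To see this, let $B$ be a Boolean point, and let $V_0,V_1,V_2$ be pairwise disjoint opens of $(2^\N)_B$ with image $B$. Then $B$ is covered by opens $\gamma=\bigwedge_{i\le2}f_B\bigl[[\sigma_i]\times\beta_i\bigr]$, where $[\sigma_i]\times\beta_i\le V_i$ and the three words have equal length. If two of the words coincide, then $\gamma=0$ by disjointness. Otherwise $\gamma$ lies over $J_{\sigma_0}\cap J_{\sigma_1}\cap J_{\sigma_2}=\varnothing$.

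However, $f$ is not piecewise open, so it is not stably fitted. Let $b$ be the inclusion of $[0,1]_\nn$, and suppose that $b|_\beta$ is adapted for some nonempty regular open set $\beta$. Choose $J_\sigma\subseteq\beta\cap(0,1)$, and let $w$ be a witness for $[\sigma]$. Since $w\supseteq J_\sigma$, the open set $u=(w\cap\beta)\setminus J_\sigma$ is nonempty, and so $b^*u\ne0$. But $b^*u\le b^*w\wedge\beta\subseteq b^{-1}J_\sigma$, which is impossible.
\end{example}

Over a Noetherian base, the points do suffice. Recall that a locale is \emph{semi-irreducible} if it has no infinite pairwise disjoint family of nonzero opens. This is equivalent to finiteness of the frame of its Booleanization \cite{D}, and hence to finite width over $1$.

\begin{corollary}
Let $Y$ be a sober Noetherian space. A localic map $f\colon X\to Y$ is stably fitted if and only if, for each point $y$, the localic fibre $X_y$ is semi-irreducible and is dense in $f^{-1}\overline{\{y\}}$.
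\end{corollary}

\begin{proof}
An open $a$ that meets $X_y$ has the witness $Y$ with respect to $\{y\}$. An open that misses $X_y$ has a witness if and only if it misses $f^{-1}\overline{\{y\}}$. So the stated condition says that each point is a stratum of finite width. Points are now Boolean points, so the condition is necessary by Theorem~\ref{main} and Lemma~\ref{boolean}.

For sufficiency, we show that the points form a stable cover. If they do not, some nontrivial Boolean point $b$ misses all of them. Choose a minimal closed set $F$ with $b^{-1}F$ nontrivial. Then $F$ is irreducible; let $y$ be its generic point. By minimality, $b^{-1}F$ maps into every dense open of $F$, and hence into $F_\nn=\{y\}$. This is a contradiction.
\end{proof}

\end{document}
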